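# A SHORT PROOF OF THE VERIFICATION THEOREM FOR OPTIMAL STOPPING OF DIFFUSIONS WITH DISCONTINUOUS COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

Rüschendorf and Urusov showed that a nontrivial solution of a certain free boundary problem is unique and yields the value function and the only optimal stopping time for the functional $E_x\int_0^\tau e^{-\lambda s}f(X_s)\,ds$, $\lambda\ge0$. Here $X$ is a possibly explosive one-dimensional diffusion with Borel coefficients. We give a short proof of this theorem. All the required inequalities are read off from the monotonicity of one Wronskian, with no case analysis and no transformation of the diffusion. The proof also needs fewer assumptions on $f$.

**1. Introduction.** The subject of this note is the main result, Theorem 2.1, of Rüschendorf and Urusov (2008). It concerns the optimal stopping of $E_x\int_0^\tau e^{-\lambda s}f(X_s)\,ds$ when the gain $f$ is nonnegative on a bounded interval and negative elsewhere. Its hypothesis consists of equations only: a function $V\not\equiv0$ solves a linear differential equation on an interval $(\alpha,\beta)$ and vanishes, together with its derivative, at both ends. Optimality depends on inequalities, namely $V>0$ inside the interval and $f<0$ outside. The main difficulty is to derive these inequalities from the equations.

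The original proof first assumes that the drift is locally bounded. It establishes a uniqueness lemma for the Cauchy problem and a lemma on local extrema, and obtains $V\ge0$ by going through the possible positions of $\alpha$ and $\beta$, with separate arguments for $\lambda=0$ and $\lambda>0$. Strict positivity is deduced afterward from the stopping problem, and a scale transformation then removes the restriction on the drift. Estimates of expected local times show that the exit time is admissible. Its uniqueness uses the small-time oscillation of the paths.

The closest later work is Belomestny, Rüschendorf and Urusov (2010), which allows a state-dependent discount and whose main contribution is the converse theorem. (We know that paper from its abstract and from other accounts of it, and make no step-by-step comparison with it.) General theories of related problems are developed by Lamberton and Zervos (2013) and Crocce and Mordecki (2019), for discount rates bounded away from zero. Guerra, Nunes and Oliveira (2017) characterize the value function for gains of arbitrary sign pattern, provided that the total expected discounted positive gain is finite. These three works exclude the undiscounted recurrent case, which the theorem covers.

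Our proof has two ingredients. The first is the Wronskian $W$ of $V$ and a positive solution $\varphi$ of the homogeneous equation. The sign pattern of $f$ forces $W$ to rise, fall and rise again, so $V/\varphi$ first rises and then falls. This gives the strict inequalities at once, for every admissible drift and every $\lambda\ge0$ (Lemma 2.2). It replaces Lemmas 2.4, 2.5, 2.6 and 2.8, Proposition 2.9 and the scale transformation in the original paper. The second ingredient is a single test function, which shows that the exit time is finite, that it is admissible, and that the exit times from the open and the closed interval coincide (Lemma A.2). This replaces the local time estimates and the oscillation property.

The tools are classical. Factoring a differential operator through a positive solution and then counting sign changes is the method of Pólya (1922). Division by such a solution is familiar in optimal stopping from Salminen (1985), Beibel and Lerche (2000) and Dayanik and Karatzas (2003). Wronskian-type functionals are used to locate stopping boundaries by Alvarez (2001) and Lempa (2010). For zero drift and discount, $W$ reduces on $(\alpha,\beta)$ to the function $H(\cdot,c^*)$ in Section 3 of Rüschendorf and Urusov (2008). The concluding martingale argument is the usual one and follows their proof in outline. What is offered here is the shorter proof that results from combining these tools.

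Section 2 contains the statement and the proof. The two lemmas from stochastic calculus are proved in the Appendix, using only Itô's formula for functions with an absolutely continuous derivative.

## 2. The stopping problem and the verification theorem.

2.1. *Setting.* Let $b,\sigma:\mathbb R\to\mathbb R$ be Borel functions with

$$\sigma(x)\ne0\quad\forall x\in\mathbb R,\qquad \frac1{\sigma^2},\ \frac b{\sigma^2}\in L^1_{\rm loc}(\mathbb R).\tag{2.1}$$

Under these Engelbert–Schmidt conditions, the equation

$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad P_x(X_0=x)=1,$$

has a weak solution, unique in law, up to an explosion time $\zeta$ [Karatzas and Shreve (1991), Chapter 5, Theorem 5.15]. The paths are real-valued and continuous on $[0,\zeta)$. If $\zeta<\infty$, then $|X_t|\to\infty$ as $t\uparrow\zeta$, and $X$ stays in a cemetery state $\Delta$ from time $\zeta$ on. All functions are given the value $0$ at $\Delta$.

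The gain is a Borel function $f:\mathbb R\to\mathbb R$ such that, for some real $\ell<r$,

$$f\ge0\ \text{ on }[\ell,r],\qquad f<0\ \text{ on }\mathbb R\setminus[\ell,r],\qquad \frac f{\sigma^2}\in L^1_{\rm loc}(\mathbb R).\tag{2.2}$$

Fix $\lambda\ge0$. Stopping times refer to the filtration generated by $X$, with the usual augmentation, and may be infinite. We write

$$I_x(\tau,h)=E_x\int_0^\tau e^{-\lambda s}h(X_s)\,ds.$$

For a given starting point $x$, let $\mathfrak M$ consist of the stopping times $\tau$ for which at least one of $I_x(\tau,f^+)$ and $I_x(\tau,f^-)$ is finite. The stopping problem is

$$V^*(x)=\sup_{\tau\in\mathfrak M}I_x(\tau,f).\tag{2.3}$$

For real $\alpha<\beta$, put $T_{\alpha,\beta}=\inf\{t\ge0:X_t\notin(\alpha,\beta)\}$, where $\inf\varnothing=\infty$.

2.2. *Free boundary problem and main result.* Set $\mathcal Au=\frac12\sigma^2u''+bu'$. A *solution* of the free boundary problem is a triplet $(V,\alpha,\beta)$, with real $\alpha<\beta$ and $V:\mathbb R\to\mathbb R$, such that

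$$V\in C^1([\alpha,\beta])\text{ and }V'\text{ is absolutely continuous on }[\alpha,\beta];\tag{2.4}$$

$$\mathcal AV-\lambda V=-f\quad\text{a.e. on }(\alpha,\beta);\tag{2.5}$$

$$V=0\quad\text{on }\mathbb R\setminus(\alpha,\beta);\tag{2.6}$$

$$V'_+(\alpha)=V'_-(\beta)=0.\tag{2.7}$$

Here and below, "a.e." refers to Lebesgue measure. A solution is *nontrivial* if $V\not\equiv0$.

THEOREM 2.1 (Verification theorem). *Assume (2.1) and (2.2), and let $(V,\alpha,\beta)$ be a nontrivial solution of (2.4)–(2.7). Then:*

(i) *$V=V^*$, and $T_{\alpha,\beta}$ belongs to $\mathfrak M$ and is optimal in (2.3) for every $x$;*

(ii) *if $\tau\in\mathfrak M$ is optimal for the starting point $x$, then $\tau=T_{\alpha,\beta}$ $P_x$-a.s.;*

(iii) *there is no other nontrivial solution of (2.4)–(2.7).*

REMARK. The points $\ell$ and $r$ are the points $x_{1\ell}$ and $x_{2r}$ of Rüschendorf and Urusov (2008). Those authors assume in addition that $\{f>0\}$ is a nonempty open interval and that $1/f$ is locally bounded on $\{f\ne0\}$. Neither condition is used here, so Theorem 2.1 contains their theorem.

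2.3. *Auxiliary result and proof.* Let $\mathcal D$ be the class of functions in $C^1(\mathbb R)$ with a locally absolutely continuous derivative. Fix a nontrivial solution $(V,\alpha,\beta)$ and put $F=f\,1_{(\alpha,\beta)}$. By (2.4)–(2.7), $V$ is bounded, $V\in\mathcal D$ and

$$\mathcal AV-\lambda V=-F\quad\text{a.e. on }\mathbb R.\tag{2.8}$$

Define the strictly positive functions

$$\rho(x)=\exp\int_\alpha^x\frac{2b(y)}{\sigma^2(y)}\,dy,\qquad m(x)=\frac{2\rho(x)}{\sigma^2(x)}.$$

By (2.1), $\rho$ is locally absolutely continuous, $m$ is locally integrable and

$$(\rho u')'=m\,\mathcal Au\quad\text{a.e.},\qquad u\in\mathcal D.\tag{2.9}$$

Hence, whenever $h/\sigma^2\in L^1_{\rm loc}(\mathbb R)$, the function

$$Kh(x)=\int_\alpha^x\frac1{\rho(y)}\int_\alpha^y m(z)h(z)\,dz\,dy\tag{2.10}$$

belongs to $\mathcal D$ and satisfies $\mathcal AKh=h$ a.e.

LEMMA 2.2. *We have $\alpha<\ell$, $\beta>r$ and $V>0$ on $(\alpha,\beta)$.*

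PROOF. (1) We first construct a positive solution of the homogeneous equation, using the series known from Feller's test for explosions. On a compact interval $J$ containing $\alpha$, induction gives

$$0\le K^n1(x)\le\frac{(C|x-\alpha|)^n}{n!},\qquad C=\Big(\max_J\frac1\rho\Big)\int_Jm(z)\,dz.$$

Thus $\varphi=1+\sum_{n\ge1}\lambda^nK^n1$ converges locally uniformly, and $\varphi=1+\lambda K\varphi$. Therefore $\varphi\in\mathcal D$, $\varphi\ge1$ and $\mathcal A\varphi=\lambda\varphi$ a.e.

(2) Consider the locally absolutely continuous function

$$W=\rho\,(\varphi V'-\varphi'V)=\rho\varphi^2\,(V/\varphi)'.$$

It vanishes outside $(\alpha,\beta)$. It takes both positive and negative values, because $V/\varphi$ is zero at $\alpha$ and $\beta$ but not everywhere between them. By (2.8) and (2.9),

$$W'=\varphi\,(\rho V')'-V(\rho\varphi')'=-m\varphi F\quad\text{a.e.}\tag{2.11}$$

In view of (2.2), $W$ is nondecreasing on $(-\infty,\ell]$, nonincreasing on $[\ell,r]$ and nondecreasing on $[r,\infty)$. Since it vanishes near $\pm\infty$, it attains its maximum at $\ell$ and its minimum at $r$. Consequently,

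$$W(\ell)>0>W(r).$$

In particular, $\ell$ and $r$ lie in $(\alpha,\beta)$.

(3) By (2.11), $W$ is strictly increasing on $[\alpha,\ell]$ and on $[r,\beta]$. So $W>0$ on $(\alpha,\ell]$ and $W<0$ on $[r,\beta)$. Choose a zero $z$ of $W$ in $(\ell,r)$. Then $W\ge0$ on $[\ell,z]$ and $W\le0$ on $[z,r]$. For $x\in(\alpha,\beta)$, we have

$$\frac{V(x)}{\varphi(x)}=\int_\alpha^x\frac{W}{\rho\varphi^2}\,dy=\int_x^\beta\frac{-W}{\rho\varphi^2}\,dy.$$

The first integral is strictly positive if $x\le z$, and the second if $x\ge z$. $\square$

PROOF OF THEOREM 2.1. Fix $x$ and write $T=T_{\alpha,\beta}$ and $S=\inf\{t\ge0:X_t\notin[\alpha,\beta]\}$. By Lemma A.2, $T\in\mathfrak M$ and $T=S<\zeta$ $P_x$-a.s. Put $G=F-f$. This function is zero on $(\alpha,\beta)$ and, by Lemma 2.2, strictly positive on the rest of $\mathbb R$.

Let $\tau\in\mathfrak M$ and $\tau_n=\tau\wedge\theta_n$, where $\theta_n\uparrow\zeta$ are the stopping times of Lemma A.1. That lemma and (2.8) give

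$$V(x)+I_x(\tau_n,F^-)=R_n+I_x(\tau_n,F^+),\qquad R_n=E_x[e^{-\lambda\tau_n}V(X_{\tau_n})].$$

By Lemma 2.2, $0\le R_n\le\max V$. Monotone convergence and $F(\Delta)=0$ yield $I_x(\tau_n,F^\pm)\uparrow I_x(\tau,F^\pm)$. One of these two limits is finite, because $F^\pm\le f^\pm$ and $\tau\in\mathfrak M$. As $(R_n)$ is bounded, the other is finite too. Hence $R_n$ converges to some $R(\tau)\ge0$, and $I_x(\tau,F)=V(x)-R(\tau)$. Since $f=F-G$, we arrive at

$$I_x(\tau,f)=V(x)-R(\tau)-I_x(\tau,G),\tag{2.12}$$

where $I_x(\tau,G)\in[0,\infty]$.

(i) By (2.12), $I_x(\tau,f)\le V(x)$ for every $\tau\in\mathfrak M$. We have $I_x(T,G)=0$, because $X$ stays in $(\alpha,\beta)$ before $T$. We also have $R(T)=0$ by bounded convergence, because $T<\zeta$ and $V(X_T)=0$. Thus $I_x(T,f)=V(x)=V^*(x)$.

(ii) If $\tau$ is optimal, then (2.12) forces $R(\tau)=0$ and $I_x(\tau,G)=0$.

On $\{\tau<T\}$, we have $\tau_n=\tau$ for large $n$, and $V(X_\tau)>0$ by Lemma 2.2. Fatou's lemma gives $E_x[e^{-\lambda\tau}V(X_\tau);\,\tau<T]\le R(\tau)=0$. Hence $\tau\ge T$ a.s.

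On $\{\tau>S\}$, there is a time $t<\tau\wedge\zeta$ with $X_t\in\mathbb R\setminus[\alpha,\beta]$. By continuity of the path, $G(X_s)>0$ for all $s$ near $t$, so $\int_0^\tau e^{-\lambda s}G(X_s)\,ds>0$. Since $I_x(\tau,G)=0$, it follows that $\tau\le S=T$ a.s.

(iii) By (i) and Lemma 2.2, every nontrivial solution satisfies $V=V^*$ and $(\alpha,\beta)=\{V^*>0\}$. This determines the triplet. $\square$

REMARKS. (i) The proof also applies when the state space is an open interval and $X$ is killed on reaching its boundary. In the definition of $\theta_n$ below, replace $|X_t|$ by $q(X_t)$, where $q\ge0$ is continuous and tends to $\infty$ at both endpoints.

(ii) The constant $\lambda$ may be replaced by a Borel function $\lambda(\cdot)\ge0$ with $\lambda/\sigma^2$ locally integrable. One then builds $\varphi$ by iterating $h\mapsto K(\lambda h)$, with $\lambda m$ in place of $m$ in the constant $C$. The discount factor becomes $\exp(-\int_0^t\lambda(X_s)\,ds)$, which is strictly positive for $t<\zeta$ by (A.1). The rest of the argument is unchanged.

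## APPENDIX

We use the following form of Itô's formula. Let $Y$ be a continuous semimartingale and let $g\in L^1_{\rm loc}(\mathbb R)$ be a Borel function. Then, almost surely, for all $t\ge0$,

$$\int_0^t|g(Y_s)|\,d[Y]_s<\infty.\tag{A.1}$$

If, moreover, $u\in\mathcal D$ and $u''=g$ a.e., then

$$u(Y_t)=u(Y_0)+\int_0^tu'(Y_s)\,dY_s+\frac12\int_0^tg(Y_s)\,d[Y]_s.\tag{A.2}$$

This is the Itô–Tanaka formula combined with the occupation times formula [Revuz and Yor (1999), Chapter VI, (1.5)–(1.7)]. By stopping $X$ on leaving compact intervals, we may apply both statements to $X$ on $[0,\zeta)$. The starting point $x$ is fixed below.

LEMMA A.1. *There are stopping times $\theta_n<\zeta$ with $\theta_n\uparrow\zeta$ and $\int_0^{\theta_n}(1+|f(X_s)|)\,ds\le2n$ $P_x$-a.s. that have the following property. Let $\kappa\ge0$ and $u\in\mathcal D$, and let $h$ be a Borel function with $|h|\le1+|f|$ and $\mathcal Au-\kappa u=-h$ a.e. Then, for every stopping time $\tau$ and $\tau_n=\tau\wedge\theta_n$,*

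$$u(x)=E_x[e^{-\kappa\tau_n}u(X_{\tau_n})]+E_x\int_0^{\tau_n}e^{-\kappa s}h(X_s)\,ds.$$

PROOF. By (A.1) with $g=1+|f|/\sigma^2$, the process

$$Z_t=|X_t|+\int_0^t(\sigma^2+|f|)(X_s)\,ds$$

is finite and continuous on $[0,\zeta)$. If $\zeta<\infty$, it tends to $\infty$ as $t\uparrow\zeta$. So the times $\theta_n=n\wedge\inf\{t<\zeta:Z_t\ge n\}$ satisfy $\theta_n<\zeta$, $\theta_n\uparrow\zeta$ and the stated bound.

Formula (A.2) with $g=2(\kappa u-bu'-h)/\sigma^2$ and the product rule give, for $t<\zeta$,

$$e^{-\kappa t}u(X_t)+\int_0^te^{-\kappa s}h(X_s)\,ds=u(x)+\int_0^te^{-\kappa s}(u'\sigma)(X_s)\,dB_s.$$

Stopped at $\tau_n$, the stochastic integral has quadratic variation at most $n\max_{[-n,n]}|u'|^2$, and hence mean zero. Taking expectations proves the claim. $\square$

LEMMA A.2. *Let $\alpha<\beta$ be real, $T=T_{\alpha,\beta}$ and $S=\inf\{t\ge0:X_t\notin[\alpha,\beta]\}$. Then $E_x\int_0^T|f(X_s)|\,ds<\infty$ and $T=S<\zeta$ $P_x$-a.s.*

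PROOF. If $x\notin[\alpha,\beta]$, then $T=S=0$. Suppose that $x\in[\alpha,\beta]$. Put $h=1+|f|$ and, with $K$ from (2.10),

$$u(y)=c\int_\alpha^y\frac{dz}{\rho(z)}-Kh(y),$$

where the constant $c$ is chosen so that $u(\beta)=0$. Then $u\in\mathcal D$, $u(\alpha)=0$ and $\mathcal Au=-h$ a.e.

Note that $T\le S\le\zeta$, and let $\tau$ be either $T$ or $S$. Lemma A.1 with $\kappa=0$ gives

$$E_x\int_0^{\tau_n}h(X_s)\,ds=u(x)-E_xu(X_{\tau_n}).\tag{A.3}$$

The right-hand side is bounded in $n$, since $X_{\tau_n}\in[\alpha,\beta]$. By monotone convergence, $E_x\int_0^\tau h(X_s)\,ds<\infty$. This proves the integrability assertion and, as $h\ge1$, shows that $\tau<\infty$ a.s.

A path leaves $[\alpha,\beta]$ before it can explode, so $\tau<\zeta$ and $X_\tau\in\{\alpha,\beta\}$ a.s. Letting $n\to\infty$ in (A.3), we now obtain

$$E_x\int_0^Th(X_s)\,ds=u(x)=E_x\int_0^Sh(X_s)\,ds.$$

Since $T\le S$ and $h\ge1$, this implies $T=S$ a.s. $\square$
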